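\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Tangencies of Covariant Lyapunov Vectors at Noisy Critical Transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Covariant Lyapunov vectors have been observed to align when a noisy fast-slow system undergoes a critical transition, and it has been suggested that this is generic.
Here we prove it, under explicit conditions, for transitions at folds in systems with any number of fast variables and one slow variable driven by white noise of arbitrary fixed strength.
If $\eps$ is the ratio of the time scales, the angle between the first vector and the span of the others is of order one during the slow drift, of order $\eps^{1/5}$ at the fold and of order $\eps^{3/5}$ during the jump.
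We obtain the limit laws of the rescaled angle, which depend on the model only through explicit prefactors.
All conditions are verified for the FitzHugh-Nagumo oscillator and for an overdamped Josephson junction.
We further show that the angle can be computed from the past alone, with vanishing relative error throughout the transition.
For the FitzHugh-Nagumo oscillator, no statistic of the fluctuations in a short sliding window predicts transitions better than the angle in the limit $\eps\to0$.
\end{abstract}
\maketitle

\section{Introduction}

Ecosystems, the climate and the brain can all leave a seemingly steady state abruptly \cite{Scheffer}.
Such \textit{critical transitions} (CTs) are often modeled by fast-slow systems in which a slow variable carries a stable equilibrium of the fast variables to a fold \cite{Kuehn}.
The classical warning signs, such as a growing variance, reflect how slowly perturbations decay.
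\textit{Covariant Lyapunov vectors} (CLVs) also describe the directions in which perturbations grow or decay \cite{Ginelli,Kuptsov}.

Beims and Gallas reported that CLVs align before large excursions of deterministic systems \cite{Beims}.
Sharafi, Timme and Hallerberg found tangencies during CTs in simulations of several fast-slow models with white noise on the slow variable, and suggested that they may be generic \cite{STH}.
They also proposed a heuristic approximation of the vectors that avoids the far future, and observed that with noise the angle predicts CTs better than the sliding-window variance.
Later studies estimated CLVs from data \cite{Martin,Viennet}.

The closest theoretical work is that of Consonni and Magri \cite{CM}.
For deterministic fast-slow systems, they use an adiabatic approximation to describe how the slow and fast CLV subspaces lose transversality, and they propose the principal angles between these subspaces as precursors.
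We adopt this observable.
Rigorous results on noisy folds concern the trajectories themselves.
Noise on the fast variable is treated in Ref.~\cite{BG}.
For weak noise on the slow variable, Bergeot, Berglund and Zogheib computed the leading corrections to the exit point \cite{BBZ}.

In this contribution we determine the angle for the stationary stochastic system, without assuming that the noise is weak.
There are two difficulties.
First, CLVs depend on the infinite past and future, which contain infinitely many transitions, including atypical ones.
Theorem~\ref{thm:split} shows that the noise erases this dependence.
Second, noise of fixed strength dominates the drift near the fold.
On a noise-free relaxation cycle the first CLV is the flow direction, and the classical fold scaling \cite{KS} gives it an inclination to the fast directions of order $\eps^{1/3}$ at the fold and $\eps$ in the jump.
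With noise, Theorem~\ref{thm:fold} gives the exponents $1/5$ and $3/5$, together with the limit laws of the angle.

Section~\ref{sec:clv} introduces the systems and identifies their CLVs at a typical time.
Section~\ref{sec:fold} follows the vectors through a transition.
The results are applied to the FitzHugh-Nagumo oscillator in Sec.~\ref{sec:fhn} and to Josephson junctions in Sec.~\ref{sec:jj}.
Section~\ref{sec:pred} treats prediction, and Sec.~\ref{sec:concl} discusses the scope of the results.

\section{Covariant Lyapunov vectors}\label{sec:clv}

\subsection{Fast-slow systems with noise}

We consider $z=(x,y)\in\mathbb R^n\times\mathbb R$ with
\begin{equation}
\eps\dot x=f(x,y),\qquad dy=g(x,y)\,dt+\sigma\,dW ,
\label{eq:sde}
\end{equation}
where $W$ is a Brownian motion, $\sigma=\sqrt{2D}>0$ is fixed and $\eps\to0$.
The functions $f,g$ are smooth, and they and their derivatives grow at most polynomially.
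If they are invariant under a translation that shifts $y$, we may identify translated points.
Functions, growth and moments then refer to the resulting cylinder.
The \textit{fast flow} is $x'=f(x,y)$ with $y$ frozen, and a \textit{sink} is a hyperbolic stable equilibrium of this flow.

At a hyperbolic equilibrium $z_*$ we put
\[
A=f_x,\qquad m=-A^{-1}f_y,\qquad k=-g_xA^{-1}.
\]
The vector $(m,1)$ is tangent to the branch of equilibria $x^*(y)$, and the same formula defines $m$ at nearby points.
With $k$ held fixed, the row vector $g_x+kf_x$ vanishes at $z_*$.
Let $H(d)$ be its derivative there in the direction $d\in\mathbb R^{n+1}$.
At a sink we define
\begin{equation}
\chi(s)=(m-e^{sA}m,\,1),\qquad h=\int_0^\infty H(\chi(s))\,e^{sA}\,ds .
\label{eq:h}
\end{equation}
Here $\chi$ is the linear response of $z$ to a unit step in $y$.
We make three assumptions.
\begin{itemize}
\item[(A)] For every small $\eps$ there is an ergodic stationary distribution $\mu_\eps$, and each moment of $\mu_\eps$ is bounded uniformly in $\eps$.
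\item[(B)] The fast flow is gradient-like: there is a smooth $V(z)$, of polynomial growth together with its derivatives, such that $V_xf<0$ wherever $f\ne0$.
\item[(C)] For almost every $y$, all equilibria of the fast flow are hyperbolic and satisfy the following. At an unstable one, $f_y$ does not lie in the stable subspace of $A$. At a sink, $hr\neq0$ for every complex eigenvector $r$ of $A$.
\end{itemize}
Condition (C) is a nondegeneracy condition.
It says that the noise pushes the state off unstable branches and couples fast perturbations to the slow direction.

Let $z(t)$, $t\in\mathbb R$, be the stationary process.
Perturbations $w=(u,v)$ obey $\dot w=J(z)w$, that is,
\begin{equation}
\eps\dot u=f_xu+f_yv,\qquad \dot v=g_xu+g_yv .
\label{eq:tan}
\end{equation}
We write $F(t,t')$ for the propagator of Eq.~(\ref{eq:tan}) from $t'$ to $t$, and $\Phi(t,t')$ for that of $\eps\dot u=f_xu$.
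Since $\E\|J\|<\infty$, the multiplicative ergodic theorem \cite{Arnold} provides exponents $\lambda_1\ge\dots\ge\lambda_{n+1}$ and a covariant splitting.
If $\lambda_1>\lambda_2$, the first CLV $\gamma_1(t)$ is determined by the trajectory up to time $t$.
The other CLVs span a hyperplane, whose normal is a row vector $\ell(t)$.
Our observable is the angle $\theta\in(0,\pi/2]$ between $\gamma_1$ and this hyperplane,
\begin{equation}
\sin\theta=\frac{|\ell\,\gamma_1|}{|\ell|\,|\gamma_1|}.
\label{eq:angle}
\end{equation}
For $n=1$ it is the acute angle between the two CLVs studied in Ref.~\cite{STH}.

\begin{theorem}\label{thm:split}
Assume (A)--(C).
As $\eps\to0$, we have $\eps\lambda_1\to0$ and $\lambda_2\le-c/\eps$ for some $c>0$.
At any fixed time, the angle between the lines spanned by $\gamma_1$ and $(m,1)$ tends to zero in probability, and so does the angle between those spanned by $\ell$ and $(0,1)$.
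\end{theorem}

The rest of this section proves Theorem~\ref{thm:split}.
Constants $c,C>0$ do not depend on $\eps$, and ``with high probability'' means with probability tending to one.
We put $L=\log^2(1/\eps)$, so that $e^{-cL}$ is smaller than any power of $\eps$.

We use the standard \textit{tracking estimate} for a compact branch of sinks \cite{BG,Coppel}.
If $|x-x^*(y)|$ is small at time $0$ and $y$ varies by at most a small amount $\varpi$ on each interval of length $\eps$, then
\begin{equation}
|x-x^*(y)|(t)\le Ce^{-ct/\eps}|x-x^*(y)|(0)+C\varpi,\qquad
\|\Phi(t,t')\|\le Ce^{-c(t-t')/\eps}
\label{eq:track}
\end{equation}
for $0\le t'\le t$.
It follows by comparison with the frozen flow on successive intervals whose length is a large multiple of $\eps$, and needs no differentiability of $y$.

In the next two subsections we use the fast time $s=t/\eps$, in which $dy=\eps g\,ds+\sigma\sqrt\eps\,dB$ with a Brownian motion $B$.
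While $z$ stays in a compact set, we have with high probability
\begin{equation}
|y(s)-y(0)|\le\eps^{0.45},\qquad 0\le s\le3L .
\label{eq:ysmall}
\end{equation}

\subsection{Locating the stationary state}

\begin{lemma}\label{lem:state}
The density of $y$ under $\mu_\eps$ is bounded uniformly in $\eps$.
Every weak limit $\mu$ of $\mu_\eps$ is carried by the sinks that satisfy the condition in (C).
\end{lemma}

\begin{proof}
Let $b\ge0$ be a smooth bump function.
Take a function of $y$ with second derivative $b$ (on a cylinder, $b$ minus its mean) and first derivative bounded by $\int b$.
It\^o's formula and stationarity give $\E\,b(y)\le C\int b$, which is the density bound.
Applied to $V$, they give $\E|V_xf|\le C\eps$.
Hence $\mu$ is carried by equilibria that satisfy (C), and it remains to exclude the unstable ones.

Let $z(0)$ lie within distance $\rho/2$ in $x$ of a short piece of such an unstable branch, with $\rho$ small, and put $d=x-x^*(y(0))$.
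To reach $|d|=\rho$, the trajectory must spend a fast time at least $c$ in a region where $|V_xf|\ge c$.
Since $\E\int_0^{3L}|V_xf|\,ds\le C\eps L$, this has vanishing probability before time $3L$.

Suppose instead that $|d|\le\rho$ on $[0,3L]$.
Then $d'=(A+O(\rho))d+O(\eps^{0.45})$.
Exponential dichotomies persist under small perturbations \cite{Coppel}, so $|d|\le C\eps^{0.45}$ on $[L,2L]$.
Let $P$ be the unstable spectral projection of $A$.
Variation of constants backwards from $2L$ yields
\[
Pd(L)=-\int_0^Le^{-sA}Pf_y\,\bigl[y(L)-y(0)+\sigma\sqrt\eps\,(B_{L+s}-B_L)\bigr]ds+O(\eps^{0.9}).
\]
Given the past at time $L$, the Brownian term is $\sqrt\eps$ times a Gaussian vector.
Its covariance has a nonzero limit because $Pf_y\ne0$.
The other displayed terms are known at time $L$, so the relation holds with probability $o(1)$.
Thus a neighborhood of the piece has $\mu$-measure zero, and countably many pieces cover all the equilibria in question.
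\end{proof}

\subsection{Forgetting the far past}

A perturbation that points almost exactly in a rapidly contracted direction can stay there for a long time.
The next lemma shows that this is unlikely, whatever happened earlier.
The use of fresh noise to prevent such cancellations is familiar from randomly perturbed maps \cite{Lian,BXY}.

\begin{lemma}\label{lem:forget}
Let $w(0)\ne0$ depend only on the trajectory up to time $0$.
At fast time $3L$, the angle between the lines spanned by $w$ and $(m,1)$ tends to zero in probability, uniformly in the choice of $w(0)$.
\end{lemma}

\begin{proof}
It suffices to consider a subsequence with $\mu_\eps\to\mu$.
By Lemma~\ref{lem:state} we may discard an event of arbitrarily small probability and assume that $z(0)$ is close to a compact set of sinks satisfying (C).
We wait for a time $L$, reset the clock, and put $z_*=(x^*(y(0)),y(0))$.
By Eqs.~(\ref{eq:track}) and (\ref{eq:ysmall}), $|z-z_*|\le C\eps^{0.45}$ on $[0,2L]$ with high probability.
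Normalize $w(0)=(u_0,v_0)$ to unit length.
The equations
\[
u'=f_xu+f_yv,\qquad v'=\eps(g_xu+g_yv)
\]
and Eq.~(\ref{eq:track}) give $|w|\le C$ and $|v-v_0|\le C\eps L$ on this interval.
We claim that with high probability
\begin{equation}
|u(L)|\le C\eps^{-0.85}\,|v(L)| .
\label{eq:cone}
\end{equation}

This is immediate if $|v_0|\ge\eps^{3/4}$.
Otherwise $|v|\le2\eps^{3/4}$, $|u_0|\ge1/2$, $u(s)=e^{sA}u_0+O(\eps^{0.45})$ and $|u(L)|\le C\eps^{3/4}$.
By the definition of $k$ and $H$,
\[
(v+\eps ku)'=\eps(g_x+kf_x)u+O(\eps|v|)=\eps H(z-z_*)e^{sA}u_0+O(\eps^{7/4}).
\]
Linearizing Eq.~(\ref{eq:sde}) gives
\[
z(s)-z_*=\bigl(e^{sA}(x(0)-x_*),0\bigr)+\sigma\sqrt\eps\int_0^s\chi(s-q)\,dB_q+O(\eps^{0.9}).
\]
Consequently $v(L)=v_*+\sigma\eps^{3/2}Z+O(\eps^{7/4}L)$, where $v_*$ is known at time $0$ and
\[
Z=\int_0^L\Bigl[\int_q^LH(\chi(s-q))e^{sA}u_0\,ds\Bigr]dB_q .
\]
Given the past, $Z$ is Gaussian with variance $\int_0^\infty(he^{qA}u_0)^2dq+o(1)$.
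The vectors $u_0$ for which this integral vanishes form an $A$-invariant subspace annihilated by $h$, which is trivial by (C).
By compactness the variance is at least $c$.
Hence $|v(L)|\ge\eps^{1.6}$ with high probability, which proves Eq.~(\ref{eq:cone}).

Now rescale so that $v(L)=1$.
On $[L,2L]$ we have $|w|\le C\eps^{-0.85}$, and therefore $v=1+O(\eps^{0.15}L)$.
Variation of constants gives $u(2L)=m+o(1)$, since the contribution of $u(L)$ is $O(\eps^{-0.85}e^{-cL})$.
\end{proof}

\subsection{Identifying the exponents and the vectors}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
We argue along subsequences with $\mu_\eps\to\mu$.
The matrix $\eps J$ tends to a matrix $\mathcal A$, and at a sink
\begin{equation}
\mathcal A=\begin{pmatrix}f_x&f_y\\0&0\end{pmatrix},\qquad
e^{s\mathcal A}=\begin{pmatrix}e^{sA}&m-e^{sA}m\\0&1\end{pmatrix}.
\label{eq:frozen}
\end{equation}
Start Eq.~(\ref{eq:tan}) from a fixed vector.
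Its instantaneous growth rate is $w^TJw/|w|^2$, and $\mathcal A$ annihilates $(m,1)$.
By Lemma~\ref{lem:forget}, stationarity and the moment bounds, the mean of this rate is $o(1/\eps)$, uniformly in $t\ge3\eps L$.
Thus $\liminf\eps\lambda_1\ge0$.

For fixed $s$, Lemma~\ref{lem:state} implies $z(\eps s)-z(0)\to0$ and $F(\eps s,0)-e^{s\mathcal A(z(0))}\to0$ in probability.
All logarithmic growth factors below are bounded by $2\int_0^{\eps s}\|J\|\,dt$, so they are uniformly integrable.
Subadditivity gives
\[
\limsup\eps\lambda_1\le\frac1s\int\log\|e^{s\mathcal A}\|\,d\mu,\qquad
\limsup\eps(\lambda_1+\lambda_2)\le\frac1s\int\log\|{\wedge^2}e^{s\mathcal A}\|\,d\mu .
\]
As $s\to\infty$, the right sides tend to $0$ and to $\int\nu\,d\mu<0$, where $\nu(z)$ is the largest real part of an eigenvalue of $A$.
This proves the statements on the exponents.
In particular $\gamma_1$ depends only on the past, and Lemma~\ref{lem:forget} gives its direction.

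The normal $\ell$ depends on the future and needs a different argument.
Take $|\ell|=|\gamma_1|=1$.
By covariance, $\log|\ell(t)F(t,0)|$ is additive in time, and it differs from $\log|F(t,0)\gamma_1(0)|$ by $\log[\sin\theta(t)/\sin\theta(0)]$.
By stationarity and the ergodic theorem, its mean is $\lambda_1t$.
Let $(z,\ell)$ be a limit in distribution of $(z(0),\ell(0))$, with $\ell$ taken up to sign.
Setting $t=\eps s$, we find that its law is invariant under $\ell\mapsto\ell e^{s\mathcal A}/|\ell e^{s\mathcal A}|$, and that
\begin{equation}
\E\,s^{-1}\log|\ell e^{s\mathcal A}|=\lim\eps\lambda_1=0\qquad\text{for all }s>0.
\label{eq:zero}
\end{equation}
By Eq.~(\ref{eq:frozen}) there are two possibilities as $s\to\infty$.
If $\ell$ annihilates $(m,1)$, then $\ell e^{s\mathcal A}$ decays exponentially.
Otherwise it converges to a nonzero multiple of $(0,1)$.
Equation~(\ref{eq:zero}) and dominated convergence show that the first case has probability zero.
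Invariance then forces $\ell=\pm(0,1)$ almost surely.
\end{proof}

\section{Critical Transitions at a Fold}\label{sec:fold}

\subsection{Scaling laws for the angle}

We place the fold at $z=0$, orient $y$ suitably, and assume the following.
\begin{itemize}
\item[(D)] A branch of sinks $x^*(y)$, $y_-\le y<0$, ends at $z=0$.
There $f_x$ has a simple zero eigenvalue, and its other eigenvalues have negative real parts.
Its right and left null vectors $r,l$, with $|r|=1$ and $lr=1$, satisfy
\[
\alpha=\tfrac12\,l f_{xx}(r,r)>0,\qquad\beta=lf_y>0 .
\]
The orbit $\Gamma(s)$ of $x'=f(x,0)$ that leaves the fold converges to a sink.
\end{itemize}
Let $\mathcal T$ be the event that $y(0)\in(y_-,0)$, that $x(0)$ lies in the basin of $x^*(y(0))$, and that $y$ reaches $0$ before $y_-$.
We denote this hitting time by $\tau$.
Balancing the quadratic term of the fold against the Brownian motion of $y$ gives the scales
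\begin{equation}
\delta=\Bigl(\frac{\beta^2\sigma^2\eps}{\alpha^3}\Bigr)^{1/5},\qquad
t_\eps=\frac{\eps}{\alpha\delta},\qquad
\sigma\sqrt{t_\eps}=\frac{\alpha\delta^2}{\beta}
\label{eq:scales}
\end{equation}
for $x$, $t$ and $y$, respectively.

The limit is described by a process without parameters.
Let $R$ be a three-dimensional Bessel process started at zero.
Put $Y(s)=-R(-s)$ for $s\le0$, and continue $Y$ for $s\ge0$ by an independent standard Brownian motion.
Since $Y(s)\to-\infty$ as $s\to-\infty$, the equation
\begin{equation}
\psi''+Y\psi=0
\label{eq:psi}
\end{equation}
has, up to a factor, exactly one solution that decays at $-\infty$.
It has no zero on $(-\infty,0]$.
Its first zero $T$ is finite by Sturm comparison, because $Y>1$ on arbitrarily long intervals.
We define
\begin{equation}
\Lambda=\frac{1}{\psi'(T)^2}\int_{-\infty}^T\psi(s)^2\,ds\in(0,\infty).
\label{eq:Lambda}
\end{equation}
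The function $\psi$ takes the role of the Airy function in the classical Riccati treatment of the fold \cite{KS,BBZ}.

\begin{theorem}\label{thm:fold}
Assume (A)--(D).
For each $\eps$ one can construct a copy of $Y$, asymptotically independent of $\mathcal T$, and a jump time $t_*$, such that the following hold on $\mathcal T$.
All terms $o(1)$ tend to zero in probability.
\begin{itemize}
\item[(i)] For each fixed $\eta>0$, uniformly as long as $y$ has stayed below $-\eta$,
\[
\sin\theta=(1+|m|^2)^{-1/2}+o(1).
\]
\item[(ii)] Locally uniformly in $s<T$,
\[
\theta(\tau+t_\eps s)=\frac{\alpha\delta}{\beta}\left[\frac{\psi(s)^2}{\int_{-\infty}^s\psi^2}+o(1)\right].
\]
\item[(iii)] The jump occurs at $t_*=\tau+t_\eps(T+o(1))$.
Locally uniformly in $s\in\mathbb R$, we have $x(t_*+\eps s)=\Gamma(s)+o(1)$ and
\[
\theta(t_*+\eps s)=\frac{\alpha^2\delta^3}{\beta}\left[\frac1{\Lambda|\Gamma'(s)|}+o(1)\right].
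\]
\item[(iv)] The smallest angle during the whole passage is
\[
\min_{0\le t\le t_*+\eps L}\theta(t)=\frac{\alpha^2\delta^3}{\beta}\left[\frac1{\Lambda\max_s|\Gamma'(s)|}+o(1)\right].
\]
\item[(v)] If $\gamma_1=(u,v)$, then $\sin\theta=(1+o(1))\,|v|/|\gamma_1|$ uniformly on $[0,t_*+\eps L]$.
\end{itemize}
\end{theorem}

Thus, with probability tending to one, the vectors stay transversal away from the fold and align during the transition.
The next three subsections contain the proof.

\subsection{Approaching the fold}

On $\mathcal T$, Lemma~\ref{lem:state} gives $x(0)-x^*(y(0))\to0$ in probability.
Fix $\eta>0$.
While $y\in[y_-,-\eta]$ and $x$ is near the branch, the drift of $y$ is bounded.
The exit time is therefore tight, and Eq.~(\ref{eq:track}) applies with $\varpi=o(1)$.
Write $\gamma_1\propto(\hat u,1)$ and $\ell\propto(\hat p,1)$.
Equation~(\ref{eq:tan}) and its adjoint $\dot\ell=-\ell J$ give
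\[
\eps\frac{d\hat u}{dt}=f_x\hat u+f_y-\eps(g_x\hat u+g_y)\hat u,\qquad
-\eps\frac{d\hat p}{dt}=\hat pf_x-(\hat pf_y)\hat p+\eps(g_x-g_y\hat p).
\]
Up to terms of order $\eps$, $\hat u=m$ is a sink of the first equation and $\hat p=0$ is a sink of the second in reversed time.
Both are tracked as in Eq.~(\ref{eq:track}).

Theorem~\ref{thm:split} supplies the initial value of $\hat u$ at time $0$.
We start $\hat p$ at the first point of a fixed time grid after $y$ has reached $-\eta$.
If the grid is fine, then with probability close to one $y$ is still in a compact part of the branch.
Theorem~\ref{thm:split} holds simultaneously at any finite number of grid points.
Hence $\hat u=m+o(1)$ and $\hat p=o(1)$ uniformly, which proves (i).

These statements hold for every fixed $\eta$, so they persist if $\eta=\eta_\eps\ge\delta$ tends to zero slowly enough.
Let $t_0$ be the first time at which $y=-\eta$.
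Near the fold $|m|\asymp|y|^{-1/2}$.
We can therefore arrange that, up to an event of vanishing probability:
\begin{itemize}
\item on $[0,t_0]$, statement (v) holds and $\theta\ge c\sqrt\eta$;
\item $t_0\le1/\eta$, $|x(t_0)-x^*(-\eta)|\le\eta$, and $\gamma_1(t_0)\propto(u_0,1)$ with $|u_0|\le C\eta^{-1/2}$;
\item $|\hat p|\le\eta$ at all multiples of $\eta$ in $[0,2/\eta]$.
\end{itemize}
Let $t_1$ be the multiple of $\eta$ in $[t_0+\eta,t_0+2\eta)$, and put $p_1=\hat p(t_1)$.
It remains to study the window $[t_0,t_1]$.

We will see that in this window $z$ stays in a fixed compact neighborhood of $\Gamma$, so we may cut off $g$ outside it.
By Girsanov's theorem, the law of $y$ on $[t_0,t_0+2\eta]$, given the past, is within total variation distance $C\sqrt\eta$ of that of $-\eta+\sigma B$.
We couple the two paths so that they agree with high probability.
Williams's theorem states that a Brownian motion started at a positive level, stopped at zero and reversed in time is the process $R$ run until its last visit to that level \cite{Williams}.
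Thus we may write, throughout the window,
\begin{equation}
y(\tau+t_\eps s)=\frac{\alpha\delta^2}{\beta}\,Y(s),
\label{eq:couple}
\end{equation}
with $Y$ independent of the past at $t_0$.
Up to vanishing probability, $\mathcal T$ is decided by that past.

Let $\bar y(t)=\max_{[t_0,t]}y$.
By Brownian scaling, $(\tau-t_0)/\eta^2$ and $\eta^{-3/2}\int_{t_0}^\tau|\bar y|^{-1/2}dt$ have laws that do not depend on $\eps$.
The integral is finite.
Indeed, under time reversal $|\bar y|$ becomes a multiple of $R_*(s)=\inf_{q\ge s}R(q)$.
By Pitman's theorem $R_*$ is distributed as the running maximum of a Brownian motion \cite{Pitman}, so $\E R_*(s)^{-1/2}=Cs^{-1/4}$.
Hence, in probability,
\begin{equation}
t_\eps/\delta\le\tau-t_0\le\eta/4,\qquad
\sup_{[t_0,t_0+2\eta]}|y|\to0,\qquad
\int_{t_0}^\tau|\bar y|^{-1/2}dt\to0 .
\label{eq:good}
\end{equation}

The remaining argument is deterministic, and uniform in the admissible data $x(t_0)$, $u_0$, $t_1-t_0$ and $p_1$.
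We may therefore use the same $Y$ for all $\eps$, pass to a subsequence along which Eq.~(\ref{eq:good}) holds almost surely, and fix a path.
From now on constants may depend on this path.
Unless stated otherwise, times $t,t'$ correspond to $s,s'$ through $t=\tau+t_\eps s$.

\subsection{Passing through the fold}

\textit{Local coordinates.}
The center manifold and the stable foliation of $f(\cdot,0)$ can be straightened by a change of variables $x\mapsto(\xi,\zeta)$ of any prescribed finite smoothness \cite{Shilnikov}.
This change does not involve $y$.
For $|\xi|,|\zeta|\le\rho$ it gives
\begin{equation}
\eps\dot\xi=f_0(\xi)+yf_1(\xi,\zeta,y),\qquad
\eps\dot\zeta=N(\xi,\zeta)\zeta+yf_2(\xi,\zeta,y).
\label{eq:normal}
\end{equation}
Here $\xi=lx+O(|x|^2)$, $f_0=\alpha\xi^2+O(\xi^3)$, $f_1(0)=\beta$, and $N(0)$ is a stable matrix.
The orbit $\Gamma$ starts along $\{\xi>0,\zeta=0\}$.
We choose $\Gamma(0)=(\rho,0)$ and let $t_*$ be the first time after $t_0$ at which $\xi=\rho$.

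In a suitable norm, $\eps\,d|\zeta|/dt\le-c|\zeta|+C|y|$.
Hence $\zeta=o(1)$ and $\eps^{-1}\int|\zeta|\le C+C\eps^{-1}\int|y|$ on every subinterval.
A solution of $\eps\dot u=f_xu$ satisfies, in these coordinates,
\begin{equation}
\eps\dot u_\xi=f_0'(\xi)u_\xi+O(|y||u|),\qquad
\eps\frac{d|u_\zeta|}{dt}\le-c|u_\zeta|+C(|y|+|\zeta|)|u| .
\label{eq:lin}
\end{equation}
Take $\rho$ so small that $|f_0'|\le c/2$, and put $\Pi(t,t')=\exp(\eps^{-1}\int_{t'}^tf_0'(\xi))$.
Gronwall's inequality for $|u_\xi|+|u_\zeta|$ gives
\begin{equation}
\|\Phi(t,t')\|\le C\,\Pi(t,t')\exp\Bigl(\frac C\eps\int_{t'}^t|y|\Bigr),\qquad t_0\le t'\le t\le t_* .
\label{eq:Phibound}
\end{equation}
If $s$ and $s'$ are bounded, then $\eps^{-1}\int_{t'}^t|y|=O(\delta)$.
If also $s-s'$ stays away from zero, inserting Eq.~(\ref{eq:Phibound}) into Eq.~(\ref{eq:lin}) gives
\begin{equation}
\Phi(t,t')=\Pi(t,t')\,[P_\xi+o(1)],
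\label{eq:rankone}
\end{equation}
where $P_\xi$ is the projection onto the $\xi$ axis.

\textit{Before $y$ reaches the fold.}
For $t_0\le t'\le t<\tau$ we have
\begin{equation}
\xi(t')\le-\tfrac12\sqrt{\beta|\bar y(t)|/\alpha}.
\label{eq:barrier}
\end{equation}
This holds at $t_0$, where $\xi\sim-\sqrt{\beta\eta/\alpha}$.
It persists because $\dot\xi<0$ at this level as long as $y\le\bar y(t)$.
A similar barrier gives $\xi\ge-C\sup|y|^{1/2}$, so $\xi=o(1)$.

Since $y\le0$ here, Eq.~(\ref{eq:normal}) reads $f_1|y|=f_0(\xi)-\eps\dot\xi$.
Thus $\eps^{-1}\int|y|\le C+C\eps^{-1}\int\xi^2$, and Eq.~(\ref{eq:Phibound}) becomes
\begin{equation}
\|\Phi(t,t')\|\le C\exp\Bigl(\frac\alpha\eps\int_{t'}^t\xi\Bigr)=C\exp\int_{s'}^sX_\eps ,
\qquad t\le\tau ,
\label{eq:before}
\end{equation}
where $X_\eps(s)=\xi(t)/\delta$.

As long as $\xi=o(1)$, we have $X_\eps'=(1+o(1))X_\eps^2+(1+o(1))Y$.
By Eq.~(\ref{eq:barrier}), $X_\eps(s)\le-\frac12R_*(-s)^{1/2}$.
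Hence $X_\eps\le-1$ to the left of a point that does not depend on $\eps$.
The inequality $X_\eps'\ge X_\eps^2/2-2|Y|$ bounds $X_\eps$ from below on bounded intervals, regardless of its initial value.
So the $X_\eps$ are locally bounded and equicontinuous on $(-\infty,0]$.
Every limit $X$ solves $X'=X^2+Y$, and $\exp(-\int_0^sX)$ is a solution of Eq.~(\ref{eq:psi}) that decays at $-\infty$.
This identifies the limit.
By continuous dependence, locally uniformly for $s'\le s<T$,
\begin{equation}
X_\eps(s)\to X(s)=-\frac{\psi'(s)}{\psi(s)},\qquad
\Pi(t,t')\to\frac{\psi(s')^2}{\psi(s)^2}.
\label{eq:inner}
\end{equation}

\textit{Leaving the fold.}
Choose $s_2<T$ so close to $T$ that $K=X(s_2)$ is large.
On $[s_2,T+1]$ we have $y=O(\delta^2)$.
Until $\xi=\rho$ it follows that
\[
\eps\dot\xi=f_0(\xi)\,[1+O(\delta^2/\xi^2)],\qquad X_\eps'\ge X_\eps^2/2 .
\]
The rescaled jump time $s_*$ therefore lies in $[s_2,s_2+3/K]$.
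Since $K$ is arbitrary, $s_*\to T$.
Using $\xi$ as the variable of integration gives
\begin{equation}
\Pi(t,t')=\frac{f_0(\xi(t))}{f_0(\xi(t'))}\,[1+O(K^{-2})],\qquad s_2\le s'\le s\le s_* .
\label{eq:blow}
\end{equation}
We combine this with Eq.~(\ref{eq:inner}), use $K|\psi(s_2)|=|\psi'(s_2)|$, and let $s_2\to T$.
For every fixed $s'<T$ the result is
\begin{equation}
\delta^2\,\Pi(t_*,t')\to\frac{f_0(\rho)\,\psi(s')^2}{\alpha\,\psi'(T)^2}.
\label{eq:exit}
\end{equation}

\textit{The jump.}
Since $x(t_*)\to\Gamma(0)$ and $y=o(1)$, we have $x(t_*+\eps s)\to\Gamma(s)$ locally uniformly in the fast time $s$.
After a bounded fast time the trajectory is near the sink in (D), and it tracks that sink until $t_1$.
This confirms that $z$ stays in a compact neighborhood of $\Gamma$.
It also gives $\|\Phi(t,t')\|\le Ce^{-c(t-t')/\eps}$ for $t_*\le t'\le t\le t_1$.

To collect the bounds, define
\[
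\Omega(t)=\begin{cases}(1+\max\{X_\eps(s),0\})^2,&t\le t_*,\\[2pt]
\delta^{-2}e^{-c(t-t_*)/\eps},&t>t_*,\end{cases}
\qquad G(t)=\frac1\eps\int_{t_0}^t\|\Phi(t,t')\|\,dt' .
\]
Equations~(\ref{eq:Phibound}), (\ref{eq:before}) and (\ref{eq:blow}) give, for $t'\le\min\{t,t_*\}$,
\begin{equation}
\|\Phi(t,t')\|\le C\,\Omega(t)\,e^{-(\min\{s,s_*\}-s')},
\qquad\text{and hence}\qquad G\le C(1+\Omega/\delta).
\label{eq:dom}
\end{equation}
From $X_\eps'\ge X_\eps^2/2-C$ on $[0,s_*]$ and $X_\eps(s_*)=\rho/\delta$ we get
\[
\int_\tau^{t_1}\Omega\,dt\le C(t_\eps/\delta+\eps/\delta^2)\le C\delta^3.
\]
For $t<\tau$, Eqs.~(\ref{eq:barrier}) and (\ref{eq:before}) give the further bound $G(t)\le C|\bar y(t)|^{-1/2}$.
With Eq.~(\ref{eq:good}) and $t_1-t_*\ge\eta/2$, we conclude that
\begin{equation}
\int_{t_0}^{t_1}G\,dt\to0,\qquad
\sup_{t'}\int_{t'}^{t_1}\|\Phi(t,t')\|\,dt\le C\delta^3,\qquad
G(t_1)+\sup_{t'}\|\Phi(t_1,t')\|\le C .
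\label{eq:gain}
\end{equation}

\subsection{Computing the angle}

Let $w=(u,v)$ solve Eq.~(\ref{eq:tan}) with $w(t_0)=(u_0,1)$, and let $\ell=(p,q)$ solve the adjoint equation with $\ell(t_1)=(p_1,1)$.
By covariance they represent the first CLV and the normal throughout the window.
They satisfy
\begin{align}
u(t)&=\Phi(t,t_0)u_0+\frac1\eps\int_{t_0}^t\Phi(t,t')f_yv\,dt', &\dot v&=g_xu+g_yv,\label{eq:u}\\
p(t')&=p_1\Phi(t_1,t')+\int_{t'}^{t_1}q\,g_x\Phi(t,t')\,dt, &\dot q&=-pf_y/\eps-qg_y .\nonumber
\end{align}
Equation~(\ref{eq:gain}) and Fubini's theorem give
\[
\int|u|\le C\delta^3\eta^{-1/2}+C\sup|v|\int G,\qquad
\frac1\eps\int|p|\le C|p_1|+C\sup|q|\int G .
\]
Hence $\sup|v-1|\le o(1)(1+\sup|v|)$, and likewise for $q$.
So $v=1+o(1)$, $q=1+o(1)$ and $p=o(1)$ uniformly.

The product $\ell w$ is constant in time.
At $t_1$ we have $|u|\le C$, so its value is $1+o(1)$.
Equation~(\ref{eq:angle}) now gives
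\begin{equation}
\sin\theta(t)=\frac{1+o(1)}{|w(t)|}\qquad\text{uniformly on }[t_0,t_1],
\label{eq:key}
\end{equation}
which proves (v).

It remains to evaluate Eq.~(\ref{eq:u}).
For bounded $s$ its first term is exponentially small, by Eqs.~(\ref{eq:good}) and (\ref{eq:dom}).
In the integral we use Eqs.~(\ref{eq:rankone}), (\ref{eq:inner}) and (\ref{eq:exit}), with Eq.~(\ref{eq:dom}) as the dominating bound.
The $\xi$ component of $f_y$ tends to $\beta$.
In the original coordinates the unit vector along $\xi$ is $r$ at the fold and $\Gamma'(0)/f_0(\rho)$ at $\Gamma(0)$.
Since $t_\eps/\eps=1/(\alpha\delta)$, we obtain
\[
u(\tau+t_\eps s)=\frac{\beta}{\alpha\delta}\left[\frac{\int_{-\infty}^s\psi^2}{\psi(s)^2}\,r+o(1)\right],\qquad
u(t_*)=\frac{\beta}{\alpha^2\delta^3}\,\bigl[\Lambda\,\Gamma'(0)+o(1)\bigr].
\]
The first relation proves (ii).

During the jump, $\delta^3u$ solves the variational equation of the fast flow up to a forcing $O(\delta^3)$.
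Along $\Gamma$ that equation is solved by $\Gamma'$.
Hence $\delta^3u(t_*+\eps s)\to\beta\Lambda\Gamma'(s)/\alpha^2$ locally uniformly, which proves (iii).

Finally, $\delta^3|w|\le C\delta^2\Omega+o(1)$ on the window.
The right side is uniformly small once $|t-t_*|/\eps$ is large.
For $t<t_*$ this holds because $\xi$ increases after $s_2$ and $\Gamma(-\infty)=0$.
Thus $\delta^3\max|w|\to\beta\Lambda\max|\Gamma'|/\alpha^2$.
Before $t_0$ we have $\theta\ge c\sqrt\eta\gg\delta^3$.
This proves (iv) and completes the proof of Theorem~\ref{thm:fold}. \qed

\section{Critical Transitions in a FitzHugh-Nagumo Oscillator}\label{sec:fhn}

The first model of Ref.~\cite{STH} is
\begin{equation}
\eps\dot x=x-\frac{x^3}3-y,\qquad dy=(x+a-by)\,dt+\sqrt{2D}\,dW .
\label{eq:fhn}
\end{equation}
We verify (A)--(D) for all $a\in\mathbb R$, $b>0$ and $D>0$.
This includes both the excitable and the oscillatory regime.

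The generator applied to $Q=\eps x^2+y^2$ gives
\[
2x^2-\tfrac23x^4+2ay-2by^2+2D\le C-bQ .
\]
Hence an ergodic stationary distribution exists.
The same computation for powers of $Q$ bounds all moments of $Q$ uniformly in $\eps$.
Stationarity of $x^{2i}$ gives $\E[x^{2i-1}(x-x^3/3-y)]=0$, and H\"older's inequality then bounds the moments of $x$.
This is (A).
For (B) we take $V=x^4/12-x^2/2+xy$, so that $V_xf=-f^2$.

Equilibria are hyperbolic unless $x=\pm1$, and $f_y=-1$.
At a sink put $\kappa=x^2-1>0$.
Then $A=-\kappa$, $m=-1/\kappa$ and $H(d)=-2xd_x/\kappa$, where $d_x$ is the $x$ component of $d$.
Equation~(\ref{eq:h}) gives $h=x/\kappa^3\ne0$, which is (C).

The folds $\pm(1,2/3)$ have $\alpha=\beta=1$, and the jumps end at the sinks $x=\mp2$.
Along each jump $\max|f|=4/3$.
This is (D).
Far out on a branch the drift points towards the fold, so the probability of reaching $y_-$ first becomes arbitrarily small as $y_-$ is moved away.
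Theorem~\ref{thm:fold} therefore applies to the first transition after any given time.

On the branches, $\tan\theta=x^2-1+o(1)$.
During the transition, with $\Rightarrow$ denoting convergence in distribution,
\begin{equation}
\frac{\theta(\tau)}{(2D\eps)^{1/5}}\Rightarrow\frac{\psi(0)^2}{\int_{-\infty}^0\psi^2},\qquad
\frac{\min\theta}{(2D\eps)^{3/5}}\Rightarrow\frac{3}{4\Lambda}.
\label{eq:fhnlaw}
\end{equation}
Neither limit contains $a$ or $b$.
Noise-induced transitions and those of the noisy oscillation thus obey the same laws, which accords with the similarity of the two regimes observed in Ref.~\cite{STH}.

\section{Josephson Junctions}\label{sec:jj}

The junction model of Ref.~\cite{STH} has two fast variables.
We denote its parameters $\beta$, $\eps$, $\hat\alpha^{-1}$, $J$ by $\beta_0$, $\eps_0$, $j$, $J_0$ and its slow variable by $y$.
Eliminating the second fast variable gives
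\[
\beta_0\eps_0^2\ddot\phi+\eps_0(1+\beta_0\eps_0)\dot\phi=U,\qquad U=y-j\phi-\sin\phi .
\]
With $\eps=\eps_0(1+\beta_0\eps_0)$ and $M=\beta_0/(1+\beta_0\eps_0)^2$, the model is exactly
\begin{equation}
\eps\dot\phi=\omega,\qquad \eps M\dot\omega=U-\omega,\qquad dy=(J_0-\sin\phi)\,dt+\sqrt{2D}\,dW .
\label{eq:jj}
\end{equation}
We measure angles in these coordinates, fix $M>0$, $0<j<1$ and $D>0$, and identify points that differ by $(2\pi,0,2\pi j)$.

In fast time, the pair $(y-j\phi,\omega)$ solves a stable linear system with bounded forcing and noise of size $\sqrt\eps$.
This gives (A).
For (B) we take
\[
V=\tfrac12M\omega^2+\frac{(y-j\phi)^2}{2j}-\cos\phi-c\,\omega U .
\]
Its derivative along the fast flow is $-\omega^2-cU(U-\omega)/M-c\,\omega^2U_\phi$.
Since $U_\phi$ is bounded, this is negative definite in $(\omega,U)$ for small $c$.

Put $\kappa=j+\cos\phi$.
At an equilibrium the eigenvectors are $(1,\nu)$, where $M\nu^2+\nu+\kappa=0$.
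We have a sink for $\kappa>0$ and a saddle for $\kappa<0$, and $\kappa=0$ occurs for only countably many $y$.
The vector $f_y=(0,1/M)$ is never an eigenvector, which settles the saddles.
At a sink, $H(d)=(j\sin\phi/\kappa)\,d_\phi\,(1,0)$.
The Laplace transform of the step response $\chi_\phi$ at $-\nu$ is $1/[-\nu(M\nu^2-\nu+\kappa)]=1/(2\nu^2)$.
Therefore
\[
h\begin{pmatrix}1\\ \nu\end{pmatrix}=\frac{j\sin\phi}{2\kappa\nu^2}.
\]
This vanishes for only countably many $y$, so (C) holds.

The folds lie at $\cos\phi=-j$.
They have $r=\pm(1,0)$ and $l=\pm(1,M)$, so that $\alpha=\frac12\sqrt{1-j^2}$ and $\beta=1$.
By reflection it suffices to consider a fold at which $U$ has a local minimum.
To its right $U$ is positive up to a simple zero, which is a sink.
Between these two zeros, the region $0\le\omega\le2U$ is forward invariant if
\begin{equation}
4M(1+j)\le1 .
\label{eq:overdamped}
\end{equation}
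Indeed, $\omega'=U/M\ge0$ on its lower boundary, and $(\omega-2U)'=-U(1/M+4U_\phi)\le0$ on its upper boundary.
The orbit $\Gamma$ starts in this region, because $\omega\sim U$ near the fold.
It therefore converges to the sink, and (D) holds.

Both theorems thus apply under condition (\ref{eq:overdamped}), which includes the values $\beta_0=0.1$, $j=0.2$ of Ref.~\cite{STH}.
For larger $M$, Theorem~\ref{thm:split} still holds, and Theorem~\ref{thm:fold} holds whenever $\Gamma$ ends in a sink.

\section{Predicting Critical Transitions}\label{sec:pred}

The angle $\theta$ involves the future through $\ell$.
Theorem~\ref{thm:fold}(v) removes this obstacle to prediction.
The first CLV is obtained by forward iteration of one perturbation \cite{Benettin}, at the asymptotic rate $\lambda_1-\lambda_2\ge c/\eps$.
Its normalized slow component $|v|/|\gamma_1|$ equals $\sin\theta$ up to a vanishing \textit{relative} error, even when $\theta$ is of order $\eps^{3/5}$.
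No backward iteration is needed.

We next compare the angle with sliding-window indicators for the oscillator (\ref{eq:fhn}).
Fix $0\le\Delta_1<\Delta_2$.
Let $I=1$ if $y$ first reaches the fold of the current branch during $[\Delta_1,\Delta_2]$, and $I=0$ otherwise.
For fixed $s_0>0$, the fluctuations in a window of length $\eps s_0$ are
\[
\Xi_\eps(s)=\eps^{-1/2}\,[x(\eps s)-x(0)],\qquad -s_0\le s\le0 .
\]
The variance, autocorrelation and skewness in the window are, after rescaling, functions of $\Xi_\eps$.

\begin{proposition}\label{prop:roc}
The laws of $(\theta(0),\Xi_\eps,I)$ are tight.
In every limit $(\theta,\Xi,I)$, the variables $\Xi$ and $I$ are conditionally independent given $\theta$.
Consequently, no predictor of $I$ based on $\Xi$, or on $(\Xi,\theta)$, has a receiver operating characteristic (ROC) curve above that of the Bayesian classifier based on $\theta$ alone.
\end{proposition}

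\begin{proof}
The derivative $O_\eps=\Xi_\eps'=\eps^{-1/2}f(z)$ satisfies, in fast time,
\[
dO_\eps=-(x^2-1)\,O_\eps\,ds-\sigma\,dB-\sqrt\eps\,g\,ds .
\]
By Lemma~\ref{lem:state} and Eq.~(\ref{eq:track}), $z$ stays within $o(1)$ of a sink on $[-L,0]$, and this sink is determined at time $-L$.
The initial value of $O_\eps$ is damped by a factor $e^{-cL}$.
Given the limiting state $z$, the process $O_\eps$ therefore converges on $[-s_0,0]$ to a stationary Ornstein-Uhlenbeck process with rate $x^2-1=\tan\theta$.
This proves tightness and shows that the law of $\Xi$ given $z$ depends only on $\theta$.

By the Markov property, the probability of $I=1$ given the past is a function $\pi_\eps(z(0))$.
Suppose that the initial state converges to a sink $z$.
By tracking, $y$ converges to the diffusion with drift $g(x^*(y),y)$ until it is within $\eta$ of the fold, and the remaining time is small with $\eta$.
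The hitting time of this diffusion has no atoms, so $\pi_\eps$ converges to the corresponding probability $\pi(z)$.
Hence $\Xi$ and $I$ are independent given $z$.
Since the law of $\Xi$ given $z$ depends only on $\theta$, they are also independent given $\theta$.

It follows that $\mathbb P(I=1\mid\theta,\Xi)=\mathbb P(I=1\mid\theta)$.
By the Neyman-Pearson lemma, thresholding this probability, with randomization at ties, maximizes the hit rate at every false alarm rate.
\end{proof}

In Blackwell's sense \cite{Blackwell}, the angle is at least as informative as the window: the fluctuations are a noisy measurement of $\tan\theta$.
This is consistent with the ranking of the two indicators found numerically in Ref.~\cite{STH}.
Note that the limiting angle is a function of the present state, so it cannot outperform a forecast that uses the full state.

\section{Conclusions}\label{sec:concl}

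We proved that tangencies between covariant Lyapunov vectors accompany critical transitions at generic folds, for every fixed strength of the noise on the slow variable.
The statement concerns the true covariant splitting of the stationary process.
The angle passes from order one through order $\eps^{1/5}$ to a minimum of order $\eps^{3/5}$, and its rescaled laws come from the single equation (\ref{eq:psi}).

The mechanism is contained in Eq.~(\ref{eq:key}).
During a transition the span of the rapidly contracted vectors hardly moves.
The first vector keeps its slow component while its fast component is strongly amplified.
The spike in the first finite-time Lyapunov exponent and the tangency are therefore two measurements of the same amplification.

The results have definite limits.
We assumed one slow variable and a gradient-like fast flow, so the Hindmarsh-Rose model and the oscillator networks of Ref.~\cite{STH} are not covered.
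For several fast variables we control the angle between the first vector and the span of the others, not each pairwise angle.
Finally, we have not obtained rates of convergence.
For the FitzHugh-Nagumo oscillator with $\eps=0.01$ and $D=0.2$, the small parameter is $\delta\approx0.33$, so corrections may be substantial at these values.

\begin{thebibliography}{99}
\bibitem{Scheffer} M. Scheffer \textit{et al.}, Nature \textbf{461}, 53 (2009).
\bibitem{Kuehn} C. Kuehn, Physica D \textbf{240}, 1020 (2011).
\bibitem{Ginelli} F. Ginelli \textit{et al.}, Phys. Rev. Lett. \textbf{99}, 130601 (2007).
\bibitem{Kuptsov} P. V. Kuptsov and U. Parlitz, J. Nonlinear Sci. \textbf{22}, 727 (2012).
\bibitem{Beims} M. W. Beims and J. A. C. Gallas, Sci. Rep. \textbf{6}, 37102 (2016).
\bibitem{STH} N. Sharafi, M. Timme, and S. Hallerberg, \textit{Critical transitions and perturbation growth directions}, Phys. Rev. E \textbf{96}, 032220 (2017), arXiv:1707.08082.
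\bibitem{Martin} C. Martin, N. Sharafi, and S. Hallerberg, \textit{Estimating covariant Lyapunov vectors from data}, arXiv:2107.08925.
\bibitem{Viennet} A. Viennet, N. Vercauteren, M. Engel, and D. Faranda, \textit{Guidelines for data-driven approaches to study transitions in multiscale systems: the case of Lyapunov vectors}, arXiv:2203.10322.
\bibitem{CM} R. Consonni and L. Magri, \textit{Precursors of extreme events and critical transitions}, arXiv:2604.12869.
\bibitem{BG} N. Berglund and B. Gentz, \textit{Noise-Induced Phenomena in Slow-Fast Dynamical Systems} (Springer, 2006).
\bibitem{BBZ} B. Bergeot, N. Berglund, and I. Zogheib, \textit{The dynamic saddle-node bifurcation with noise on the slow variable}, arXiv:2512.10460.
\bibitem{KS} M. Krupa and P. Szmolyan, SIAM J. Math. Anal. \textbf{33}, 286 (2001).
\bibitem{Arnold} L. Arnold, \textit{Random Dynamical Systems} (Springer, 1998), Chap.~3.
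\bibitem{Coppel} W. A. Coppel, \textit{Dichotomies in Stability Theory} (Springer, 1978).
\bibitem{Lian} Z. Lian and M. Stenlund, \textit{Positive Lyapunov exponent by a random perturbation}, arXiv:1012.4303.
\bibitem{BXY} A. Blumenthal, J. Xue, and L.-S. Young, Ann. Math. \textbf{185}, 285 (2017).
\bibitem{Williams} D. Williams, Proc. London Math. Soc. \textbf{28}, 738 (1974).
\bibitem{Pitman} J. W. Pitman, Adv. Appl. Probab. \textbf{7}, 511 (1975).
\bibitem{Shilnikov} L. P. Shilnikov, A. L. Shilnikov, D. V. Turaev, and L. O. Chua, \textit{Methods of Qualitative Theory in Nonlinear Dynamics, Part I} (World Scientific, 1998), Chap.~5.
\bibitem{Benettin} G. Benettin, L. Galgani, A. Giorgilli, and J.-M. Strelcyn, Meccanica \textbf{15}, 9 (1980).
\bibitem{Blackwell} D. Blackwell, Ann. Math. Stat. \textbf{24}, 265 (1953).
\end{thebibliography}

\end{document}
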